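\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Ac{\mathcal{A}}
\def\eps{\varepsilon}
\def\ep{\hbox{ }\hfill$\Box$\medskip}

\begin{document}

\title{Optimal portfolio liquidation\\ with nonlinear transient impact and risk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the liquidation of a stock position when price impact is a nonlinear function of the past order flow, weighted by a decay kernel. The setting covers square-root impact with power-law decay, for which the cost is not a convex function of the orders. For log-convex kernels, and for a class of impact functions containing all powers, we prove that a risk-neutral or risk-averse investor has exactly one optimal strategy, and that this strategy never buys. This holds on every finite set of dates, where the first-order conditions characterize the optimum, and in continuous time, singular kernels included. It is the nonlinear counterpart of the theorem of Alfonsi, Schied and Slynko, and log-convexity is necessary for it to hold for all powers. We also examine whether liquidity effects alone lead to discrete trading, as proposed by Kharroubi and Pham. Under log-convex decay, the optimal strategy trades without interruption until the position is closed. If instead the kernel is flat at the origin, the impact is strictly concave and risk aversion is small, every optimal sell program consists of finitely many orders, although no fixed fee is charged.
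\end{abstract}

\noindent {\bf MSC Classification (2020):} 91G10, 91G15, 49K21, 45G10.

\section{Introduction}

An investor who unwinds a large position must weigh the price impact of fast trading against the risk of holding the stock. Since Bertsimas and Lo \cite{BL} and Almgren and Chriss \cite{AC}, much work has aimed at solving this problem under a realistic description of impact. The data suggest two features. Impact is concave in the traded volume, roughly a square root \cite{To}, and it fades slowly, roughly as a power of the elapsed time \cite{Bo}.

Kharroubi and Pham \cite{KP} combine nonlinear impact, resilience, a bid-ask spread and risk aversion in an impulse control problem. The price of an order depends on its size and on the lag since the previous order. They show that strategies with finitely many trades are nearly optimal, and argue that liquidity effects can explain discrete trading without a fixed fee. Their order book remembers only the date of the last trade. Their analysis also leaves aside whether an optimal strategy exists, is unique, or is itself discrete.

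Models that remember all past trades are well understood when only one of the two empirical features is present. For linear impact and a convex decay kernel, Alfonsi, Schied and Slynko \cite{ASS} proved that the optimal liquidation contains no purchase, a property called absence of transaction-triggered price manipulation. Gatheral, Schied and Slynko \cite{GSS} treated continuous time. For nonlinear impact with exponential, or more generally one-dimensional Markovian, resilience, see \cite{AFS,AS,PSS,Hey}.

The two features can be combined in two ways. In Gatheral's model \cite{Ga} the nonlinearity acts on the trading rate. This allows profitable round trips, as suggested by the computations in \cite{CGL} and proved by Lee \cite{Lee}. In the nonlinear propagator model of Abi Jaber et al.\ \cite{AJ}, it acts on the accumulated order flow. Lee shows that this second model has no profitable round trip under power-law decay. Its optimization is harder, because the cost is neither Markovian nor convex. In \cite{AJ}, where combining the two features is described as a long-standing open problem, uniqueness is obtained in two situations. Either an additional quadratic cost is large enough, or a monotonicity condition makes the problem convex. That condition is verified there for linear impact and for a single exponential kernel. To our knowledge, neither uniqueness nor the absence of purchases was known for square-root impact with power-law decay.

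In this paper we prove both properties for log-convex kernels and convex inventory penalties, with an arbitrary spread, possibly zero. The impact function may be any power, a logarithm, or a crossover from linear to square-root behavior. On a finite set of dates, the only sell program that satisfies the first-order conditions is the global optimum among all strategies (Theorem \ref{thdisc}). In continuous time the optimum is unique, solves a nonlinear Fredholm equation, is the limit of discrete optima, and has an interval as its support (Theorem \ref{thcont}). Log-convexity cannot be weakened if the result is to hold for all powers (Proposition \ref{propnec}). Finally, we identify a regime in which discrete trading does arise in the way proposed in \cite{KP}: concave impact, with a book that starts to refill at zero speed (Theorem \ref{thfin}).

The main tool is a supporting hyperplane inequality. Although the cost is not convex, it lies above its tangent plane at any strategy whose impact is positive and whose marginal cost decreases in time. We prove this by comparing an arbitrary strategy with the multiples of the given one. The comparison follows the method of fields in the calculus of variations (see \cite{CEF} for nonlocal functionals), and the use of scaling is familiar from sublinear elliptic equations \cite{BO}. Other borrowed arguments are credited where they occur. Our setting does not contain those of \cite{KP} and \cite{AJ}. Impact is additive, expected utility is treated only in the exponential case, and we include neither the stochastic signals nor the separate quadratic cost of \cite{AJ}.

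Section 2 describes the model, and Section 3 establishes the convexity properties of the cost. Section 4 solves the problem on a finite set of dates and discusses the assumptions. Section 5 passes to continuous time. Section 6 treats kernels that are flat at the origin.

\section{The model and liquidation problem}

An investor holds $y>0$ shares and must close the position by time $T$.

\medskip
$\bullet$ {\it Trading strategies.} A strategy is a finite signed measure $\mu$ on $[0,T]$ of total mass $y$, where $\mu(A)$ is the net number of shares sold at dates in $A$. Atoms are block orders, and the inventory is $Y_t=\mu((t,T])$. We call $\mu$ a {\it sell program} if $\mu\ge0$. The traded volume is $V=|\mu|([0,T])$. For $0<q<V$, the date and the sign of the $q$-th share traded are
\[
\tau(q)=\inf\{t:\ |\mu|([0,t])\ge q\},\qquad \eps(q)=\frac{d\mu}{d|\mu|}(\tau(q))\in\{-1,1\}.
\]

$\bullet$ {\it Cost of illiquidity.} Throughout, the decay kernel $G:(0,\infty)\to(0,\infty)$ is continuous, strictly decreasing and integrable near $0$, and we set $G(0)=G(0+)\in(0,\infty]$. The impact function $h:\R\to\R$ is odd and continuous, and it is $C^2$ with $h'>0$ on $(0,\infty)$. We write $H(x)=\int_0^xh$. The volume impact at time $t$, and the one met by the $q$-th share, are
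\[
I_t=\int_{[0,t]}G(t-s)\,\mu(ds),\qquad D(q)=\int_0^qG(\tau(q)-\tau(u))\,\eps(u)\,du.
\]
This share is traded at the price $P_{\tau(q)}-\chi\eps(q)-h(D(q))$, where $P$ is the unaffected price and $\chi\ge0$ is the half-spread. The impact cost is therefore
\begin{equation}\label{defC}
C(\mu)=\int_0^Vh(D(q))\,\eps(q)\,dq.
\end{equation}
If $\mu$ has no atoms, then $C(\mu)=\int h(I_t)\mu(dt)$, the impact cost of \cite{AJ,Lee}. A block order walks through the book, as in \cite{AFS}.

Let $r(x)=-xh''(x)/h'(x)$, $x>0$, be the relative concavity of $h$. Our main assumptions are:

\medskip
{\bf (H1h)}\quad $r\le1$,

{\bf (H2h)}\quad $r$ is nondecreasing,

{\bf (HG)}\quad\ $\log G$ is convex.
\medskip

\noindent Condition {\bf (H1h)} says that $h$ is at most as concave as a logarithm. Equivalently, $xh'(x)$ is nondecreasing, or $h\circ\exp$ is convex. It implies that $h$ is unbounded, and it is the condition used for exponential kernels in \cite{Hey,AJ}. Condition {\bf (H2h)} says that concavity does not weaken as volumes grow. Both hold for
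\[
h(x)=x^\beta\ \ (\beta>0),\qquad h(x)=(1+x)^\beta-1\ \ (0<\beta\le1),\qquad h(x)=\log(1+x),\qquad x\ge0.
\]
Condition {\bf (HG)} holds for $t^{-\gamma}$ with $0<\gamma<1$, for $(1+t)^{-\gamma}$, and for exponentials. It is preserved by sums and by the addition of a positive constant, which represents permanent impact.

\medskip
$\bullet$ {\it Admissible strategies.} Let $\bar D(q)=\int_0^qG(\tau(q)-\tau(u))du$. We write $\mu\in\Ac$ if $\int_0^Vh(\bar D(q))dq<\infty$, with the convention $h(\infty)=\infty$. This class contains all strategies with a bounded density and all sell programs of finite cost. If $G(0)<\infty$ it contains all strategies. If $G(0)=\infty$ its elements have no atoms.

\medskip
$\bullet$ {\it Portfolio liquidation problem.} The inventory penalty is a convex function $\psi:\R\to\R_+$ with $\psi(0)=0$, whose restriction to $[0,\infty)$ is $C^1$. We write $\psi'(0)$ for its right derivative at $0$. The problem is
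\begin{equation}\label{pb}
v=\inf_{\mu\in\Ac}J(\mu),\qquad J(\mu)=C(\mu)+\chi V+\int_0^T\psi(Y_t)\,dt.
\end{equation}
The choice $\psi=0$ gives the expected cost under a martingale price, and a quadratic $\psi$ gives the mean-variance criterion of \cite{AC}. Adapted strategies are considered in Corollary \ref{corcara}.

\medskip
$\bullet$ {\it Trading on a finite set of dates.} Suppose that $G(0)<\infty$. Fix dates $0=t_0<\dots<t_n=T$, with lags $\theta_j=t_j-t_{j-1}$, and let $\xi_j$ shares be sold at $t_j$. Given numbers $d_j\ge G(0)$, let $M$ be the lower triangular matrix with $M_{jj}=d_j$ and $M_{ij}=G(t_i-t_j)$ for $i>j$. The volume impacts just after and just before the orders are
\[
b=M\xi,\qquad a_j=b_j-d_j\xi_j.
\]
With $Y_j=\sum_{i>j}\xi_i$, we set
\begin{equation}\label{defJd}
C(\xi)=\sum_{j=0}^n\frac{H(b_j)-H(a_j)}{d_j},\qquad J(\xi)=C(\xi)+\chi\sum_{j=0}^n|\xi_j|+\sum_{j=0}^{n-1}\theta_{j+1}\psi(Y_j).
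\end{equation}
For $d_j=G(0)$, these are (\ref{defC}) and (\ref{pb}) at $\mu=\sum_j\xi_j\delta_{t_j}$. The choice $d_j=G(0)+\eta/\theta_j$, with $\eta>0$ and an initial lag $\theta_0>0$, adds a temporary impact that depends on the ratio $\xi_j/\theta_j$, as in \cite{KP}. The {\it marginal cost} at date $t_j$ is
\begin{equation}\label{defm}
m_j(\xi)=\frac{\partial C}{\partial\xi_j}=h(b_j)+\sum_{i>j}G(t_i-t_j)\,w_i,\qquad w_i=\frac{h(b_i)-h(a_i)}{d_i}.
\end{equation}

\section{Convexity properties of the cost}

Conditions {\bf (H1h)} and {\bf (HG)} are assumed throughout this section. We begin with the relaxation of the price after a series of sales.

\begin{Lemma}\label{lemrelax}
The kernel $G$ is strictly convex. If $\mu\ge0$ is a finite measure on $[0,s]$, then $t\mapsto h\big(\int G(t-u)\mu(du)\big)$ is convex on $(s,\infty)$.
\end{Lemma}
{\bf Proof.} The kernel is the exponential of an injective convex function, hence strictly convex. If $\mu\ne0$, the integral is log-convex in $t$ by H\"older's inequality, and $h\circ\exp$ is convex and increasing. \ep

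The same argument shows that, on sell programs, $J$ is displacement convex in the sense of McCann \cite{Mc}.

\begin{Proposition}\label{propdisp}
On sell programs, $J$ is a convex function of the nondecreasing map $\tau:(0,y)\to[0,T]$.
\end{Proposition}
{\bf Proof.} For each $q$, H\"older's inequality shows that $\log D(q)$ is convex in $\tau$, and hence so is $h(D(q))$. The spread term is constant. By Fubini's theorem the penalty equals $\int_0^y\psi'(y-q)\tau(q)dq$, which is linear in $\tau$. \ep

This proposition does not apply to strategies with purchases, or to a fixed set of dates. For these we work with (\ref{defJd}) and use $b$ as the variable. The next lemma is a version, for unevenly spaced dates, of Kaluza's theorem on log-convex sequences \cite{Ka}.

\begin{Lemma}\label{lemkal}
{\rm (i)} There is a strictly lower triangular matrix $\pi$ with nonnegative entries such that $a=\pi b$ for every $\xi\in\R^{n+1}$.

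\noindent{\rm (ii)} If $m_0\ge\dots\ge m_n\ge0$, the solution $c$ of $M^\top c=m$ is nonnegative.

\noindent{\rm (iii)} The solution $\kappa$ of $M^\top\kappa=(1,\dots,1)^\top$ has positive entries, and
\begin{equation}\label{kappa}
\kappa_j+\sum_{i>j}\frac{\pi_{ij}}{d_i}=\frac1{d_j}.
\end{equation}
\end{Lemma}
{\bf Proof.} (i) Take $\pi={\rm Id}-{\rm diag}(d)M^{-1}$. It is strictly lower triangular, and
\begin{equation}\label{renew}
\sum_{k=j}^{i-1}\pi_{ik}M_{kj}=M_{ij},\qquad j<i.
\end{equation}
In particular $\pi_{i,i-1}>0$. Let $j<i-1$, and suppose that $\pi_{ik}\ge0$ for $j<k<i$. For these $k$, log-convexity and $d_{j+1}\ge G(0)$ give
\[
\frac{M_{kj}}{M_{k,j+1}}\le\frac{G(t_k-t_j)}{G(t_k-t_{j+1})}\le\frac{M_{ij}}{M_{i,j+1}}.
\]
By (\ref{renew}) at $j+1$, it follows that $\sum_{k=j+1}^{i-1}\pi_{ik}M_{kj}\le M_{ij}$. Then (\ref{renew}) at $j$ gives $\pi_{ij}\ge0$.

(ii) We have $c_n=m_n/d_n\ge0$. If $c_i\ge0$ for all $i>j$, then
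\[
d_jc_j=m_j-\sum_{i>j}M_{ij}c_i\ \ge\ m_j-\sum_{i>j}M_{i,j+1}c_i=m_j-m_{j+1}\ge0.
\]

(iii) The first inequality above is strict when $c_n>0$, so $\kappa_j>0$. Formula (\ref{kappa}) follows by summing the $j$-th column of $M^{-1}={\rm diag}(d)^{-1}({\rm Id}-\pi)$. \ep

We can now write $C(\xi)=E(M\xi)$, where
\[
E(b)=\sum_j\frac{H(b_j)-H((\pi b)_j)}{d_j},\qquad F_j(b):=\frac{\partial E}{\partial b_j}=\frac{h(b_j)}{d_j}-\sum_{i>j}\frac{\pi_{ij}}{d_i}\,h((\pi b)_i).
\]
Since $\pi\ge0$, the function $F_j$ is nonincreasing in $b_k$ for every $k\ne j$.

\begin{Remark}{\rm
The cost is not convex in general. Take three dates, $h(x)=x^\beta$ with $\beta<1$, and a strictly log-convex kernel, so that $\pi_{20}>0$. In the hyperplane $\sum_j\xi_j=y$, choose a point with $a_2=0$ and $b_0b_2\ne0$. Change $b_0$ by $u$, keep $b_1$ fixed, and adjust $b_2$ to stay in the hyperplane. All terms of $E$ are smooth near $u=0$, except for a negative multiple of $|u|^{1+\beta}$.
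}\end{Remark}

Convexity will be replaced by the following inequality. For a parameter $x_0>0$, define
\begin{equation}\label{omega}
\omega(x,z)=z\int_1^{|x|/z}\big[h(\lambda x_0)-h(x_0)\big]d\lambda+h(x_0)\big(|x|-x\big),\qquad x\in\R,\ z>0.
\end{equation}
This function is continuous and nonnegative, and it vanishes only when $x=z$.

\begin{Proposition}\label{propkey}
Assume also {\bf (H2h)}. Let $\xi^*$ be such that $b^*=M\xi^*$ has positive entries and $m_0(\xi^*)\ge\dots\ge m_n(\xi^*)$. Let $0<x_0\le b_n^*$. Then, for all $\xi\in\R^{n+1}$,
\begin{equation}\label{key}
C(\xi)\ \ge\ C(\xi^*)+m(\xi^*)\cdot(\xi-\xi^*)+\sum_{j=0}^n\kappa_j\,\omega(b_j,b_j^*).
\end{equation}
\end{Proposition}
{\bf Proof.} The vector $c=F(b^*)$ solves $M^\top c=m(\xi^*)$, so that $m(\xi^*)\cdot(\xi-\xi^*)=c\cdot(b-b^*)$. Since $m_n(\xi^*)=h(b_n^*)\ge h(x_0)$, Lemma \ref{lemkal}(ii) applies to the sequence $m_j(\xi^*)-h(x_0)$. It gives
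\begin{equation}\label{ce}
c=h(x_0)\kappa+e,\qquad e\ge0.
\end{equation}

\noindent$\bullet$ {\it Step 1. The gradient at the multiples of $b^*$.} Set $f_j(\lambda)=c_j+\kappa_j[h(\lambda x_0)-h(x_0)]$. We claim that
\begin{equation}\label{field}
F_j(\lambda b^*)\ge f_j(\lambda)\ \mbox{ for }\lambda\ge1,\qquad F_j(\lambda b^*)\le f_j(\lambda)\ \mbox{ for }0<\lambda\le1.
\end{equation}
Define $\Psi_\lambda$ on $[0,\infty)$ by $\Psi_\lambda(h(x))=h(\lambda x)$. As in Pratt's comparison of utility functions \cite{Pr}, we compute
\[
\Psi_\lambda'(h(x))=\frac{\lambda h'(\lambda x)}{h'(x)}=\exp\int_1^\lambda\frac{1-r(ux)}{u}\,du.
\]
By {\bf (H1h)} and {\bf (H2h)}, $\Psi_\lambda$ is concave with slope at least $1$ if $\lambda\ge1$. It is convex with slope at most $1$ if $\lambda\le1$. With $a^*=\pi b^*\ge0$, equation (\ref{ce}) reads
\[
h(b_j^*)=\Big[\sum_{i>j}\frac{d_j\pi_{ij}}{d_i}\,h(a_i^*)+d_j\kappa_j\,h(x_0)\Big]+d_je_j.
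\]
The bracket is a convex combination, by (\ref{kappa}). For $\lambda\ge1$ we apply $\Psi_\lambda$, and use first the bound on its slope and then its concavity:
\[
h(\lambda b_j^*)\ \ge\ \sum_{i>j}\frac{d_j\pi_{ij}}{d_i}\,h(\lambda a_i^*)+d_j\kappa_j\,h(\lambda x_0)+d_je_j.
\]
For $\lambda\le1$ the inequality is reversed. Dividing by $d_j$ gives (\ref{field}).

\medskip
\noindent$\bullet$ {\it Step 2. The case $b\ge0$.} We join $b^*$ to $b$ by two piecewise linear paths. Minima and maxima are taken coordinatewise.

The first path is $(b\wedge b^*)\vee\lambda b^*$, with $\lambda$ decreasing from $1$ to $0$. It lies above $\lambda b^*$, and a coordinate $j$ moves only while it equals $\lambda b_j^*$. While it moves, the monotonicity of $F_j$ in the other coordinates gives $F_j\le F_j(\lambda b^*)\le f_j(\lambda)$.

The second path is $b\wedge\lambda b^*$, with $\lambda$ increasing from $1$ until $b$ is reached. It lies below $\lambda b^*$, so in the same way $F_j\ge f_j(\lambda)$ while coordinate $j$ moves.

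Coordinates decrease on the first path and increase on the second. Integrating the gradient of $E$ along both, we obtain
\[
E(b)-E(b^*)\ \ge\ \sum_jb_j^*\int_1^{b_j/b_j^*}f_j(\lambda)\,d\lambda=c\cdot(b-b^*)+\sum_j\kappa_j\,\omega(b_j,b_j^*).
\]

\noindent$\bullet$ {\it Step 3. The general case.} Let $|b|=(|b_j|)_j$. Since $H$ is even and increasing on $\R_+$, and $|\pi b|\le\pi|b|$, we have $E(b)\ge E(|b|)$. By (\ref{ce}), $c\cdot|b|\ge c\cdot b+h(x_0)\kappa\cdot(|b|-b)$. Step 2 applied to $|b|$ now gives (\ref{key}). \ep

\section{Optimal liquidation on a finite set of dates}

In this section $G(0)<\infty$, and we minimize (\ref{defJd}) over all $\xi\in\R^{n+1}$ with $\sum_j\xi_j=y$. We call a sell program {\it stationary} if it satisfies the Kuhn--Tucker conditions on the simplex. This means that, for some $\Lambda\in\R$,
\begin{equation}\label{KKT}
\Lambda_j:=m_j(\xi)+\sum_{i<j}\theta_{i+1}\psi'(Y_i)\ \ge\ \Lambda\quad\mbox{for all }j,\quad\mbox{with equality if }\xi_j>0.
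\end{equation}
We first show that a stationary program never pauses. Excluding gaps by convexity of a potential is a classical argument for equilibrium measures \cite{ST}.

\begin{Lemma}\label{lemgap}
Assume {\bf (H1h)} and {\bf (HG)}. Let $\xi$ be a stationary sell program, and let $k$ be the last index with $\xi_k>0$. Then $\xi_j>0$ for all $j\le k$, and $k=n$ if $\psi'(0)=0$. Moreover, the numbers $z_j=(m_j-m_{j+1})/\theta_{j+1}$ satisfy
\begin{equation}\label{slopes}
z_j\in\partial\psi(Y_j),\qquad\psi'(y)\ge z_0\ge z_1\ge\dots\ge z_{n-1}\ge0.
\end{equation}
\end{Lemma}
{\bf Proof.} In (\ref{defm}) we have $w_i\ge0$, with equality exactly when $\xi_i=0$.

{\bf 1.} Suppose that the first sale has index $l>0$. Then $a_l=0$, so $h(b_l)=d_lw_l$ and
\[
m_0=\sum_{i\ge l}M_{i0}w_i<\sum_{i\ge l}M_{il}w_i=m_l.
\]
Hence $\Lambda_0<\Lambda_l=\Lambda$, which contradicts (\ref{KKT}).

{\bf 2.} Suppose that two successive sales have indices $p$ and $l>p+1$. On $[t_p,t_l]$, let
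\[
\varphi(t)=h\Big(\sum_{i\le p}G(t-t_i)\xi_i\Big)+\sum_{i\ge l}G(t_i-t)w_i+\sum_{i<p}\theta_{i+1}\psi'(Y_i)+(t-t_p)\psi'(Y_p).
\]
This function is strictly convex by Lemma \ref{lemrelax}, and $\varphi(t_j)=\Lambda_j$ for $p<j<l$. Since $G(0)\le d_p$, we have $\varphi(t_p)\le\Lambda_p=\Lambda$. Since $h(a_l)+G(0)w_l\le h(b_l)$, we have $\varphi(t_l)\le\Lambda_l=\Lambda$. Thus $\Lambda_{p+1}<\Lambda$, again a contradiction.

{\bf 3.} We now know that $\xi_j>0$, and so $\Lambda_j=\Lambda$, for all $j\le k$. Hence $z_j=\psi'(Y_j)$ for $j<k$. If $k<n$, consider the convex and strictly decreasing function $\varphi(t)=h(\sum_{i\le k}G(t-t_i)\xi_i)$ on $[t_k,T]$. We have $m_k\ge\varphi(t_k)$, and $m_j=\varphi(t_j)$ for $j>k$. Together with $\Lambda_{k+1}\ge\Lambda_k$, this gives
\[
\psi'(0)\ge z_k\ge\dots\ge z_{n-1}>0.
\]
Since $[0,\psi'(0)]\subset\partial\psi(0)$, all the assertions follow. \ep

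\begin{Theorem}\label{thdisc}
Assume {\bf (H1h)}, {\bf (H2h)} and {\bf (HG)}. There is exactly one stationary sell program $\xi^*$, and it is the unique minimizer of $J$ among all strategies, purchases and short sales included. More precisely, if $\sum_j\xi_j=y$ and $0<x_0\le yG(T)$, then
\begin{equation}\label{stabd}
J(\xi)-J(\xi^*)\ \ge\ \sum_{j=0}^n\kappa_j\,\omega(b_j,b_j^*).
\end{equation}
The strategy $\xi^*$ does not depend on $\chi$, and it sells at every date until the position is closed.
\end{Theorem}
{\bf Proof.} A minimizer of $J$ on the simplex is stationary, so stationary programs exist. Let $\xi^*$ be any one of them, and let $m=m(\xi^*)$. By Lemma \ref{lemgap}, $m$ is nonincreasing and $\xi_0^*>0$. Hence $b^*$ has positive entries. Also $b_n^*\ge yG(T)$, so (\ref{key}) holds. By (\ref{slopes}) and summation by parts,
\[
\sum_{j<n}\theta_{j+1}\big[\psi(Y_j)-\psi(Y_j^*)\big]\ \ge\ \sum_{j<n}(m_j-m_{j+1})(Y_j-Y_j^*)=-m\cdot(\xi-\xi^*).
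\]
Finally, $\sum_j|\xi_j|\ge y=\sum_j|\xi_j^*|$. Adding these inequalities gives (\ref{stabd}), whose right side is positive unless $\xi=\xi^*$. So every stationary program is the unique global minimizer. The last assertion follows from (\ref{KKT}) and Lemma \ref{lemgap}. \ep

We now turn to the role of the assumptions. None of {\bf (H1h)}, {\bf (H2h)}, {\bf (HG)} is imposed in the next statement.

\begin{Proposition}\label{propnec}
Let $\chi=0$ and $d_j=G(0)$. Call the pair $(h,G)$ regular if, for every $y>0$, every set of dates and every penalty $\psi(Y)=\alpha Y^2$ with $\alpha>0$, some sell program minimizes $J$ among all strategies. If $(h,G)$ is regular, then $t\mapsto h(yG(t))$ is convex on $[0,T]$ for every $y>0$. Consequently:

\noindent{\rm (i)} if $(x^\beta,G)$ is regular for all $\beta>0$, then $G$ is log-convex on $[0,T]$;

\noindent{\rm (ii)} if $(h,e^{-t})$ is regular, then {\bf (H1h)} holds.
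\end{Proposition}
{\bf Proof.} Fix the dates, and let $\xi^\alpha\ge0$ be a minimizer. Since $J$ is $C^1$ on the whole hyperplane, $(m_j-m_{j+1})/\theta_{j+1}=2\alpha Y_j$, and this is nonincreasing in $j$. So $m_j(\xi^\alpha)$ is a convex function of $t_j$. Comparison with an immediate sale gives $\alpha\theta_1Y_0^2\le H(yG(0))/G(0)$. As $\alpha\to\infty$, we therefore have $\xi^\alpha\to(y,0,\dots,0)$ and $m_j(\xi^\alpha)\to h(yG(t_j))$. The dates are arbitrary, so $h(yG(\cdot))$ is convex.

In case (i), $(G^\beta-1)/\beta$ is convex, and we let $\beta\to0$. In case (ii), $h\circ\exp$ is convex on every interval of length $T$, hence on $\R$. \ep

\begin{Remark}{\rm
Condition {\bf (H2h)} may not be the weakest possible, but it cannot be dropped from Theorem \ref{thdisc}. Take $\psi=0$, $d_j=1$, and the dates $0,1,2$, at which $G$ equals $1$, $0.99$, $0.9899$. Let $h(x)=x+249(x-1)^+$ for $x\ge0$, smoothed into a convex function within $0.001$ of $x=1$, so that $r\le0$. Here $a_2=0.0098\,b_0+0.99\,b_1$ and $\kappa=(0.0002,0.01,1)$. When $b_0$ lies below the kink and $a_2,b_1,b_2$ lie above it, the equations $m_0=m_1=m_2$ are linear:
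\[
b_1=0.99\,a_2+0.01\,b_2,\qquad 0.0199\,b_0=0.0098\,h(a_2)+0.0002\,h(b_2).
\]
For $b_0=0.99$ they give $(a_2,b_1,b_2)\approx(1.0032,1.0035,1.0366)$. This is a stationary sell program for $y=\kappa\cdot b$. In the direction $(1,0,-0.0002)$, which preserves $y$, the second derivative of $E$ is $0.0199-0.024<0$. So this program is not even a local minimizer.
}\end{Remark}

\section{Optimal liquidation in continuous time}

We return to problem (\ref{pb}), and allow $G(0)=\infty$. The following theorem is the central result of the paper.

\begin{Theorem}\label{thcont}
Assume {\bf (H1h)}, {\bf (H2h)} and {\bf (HG)}.

\noindent{\rm (1)} Problem (\ref{pb}) has a unique solution $\mu^*\in\Ac$. It is a sell program and does not depend on $\chi$. With $x_0=yG(2T)$ in (\ref{omega}), every $\mu\in\Ac$ satisfies
\begin{equation}\label{stab}
J(\mu)-J(\mu^*)\ \ge\ \frac{1-G(2T)/G(T)}{\int_0^TG(t)dt}\int_0^T\omega(I_t,I_t^*)\,dt.
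\end{equation}

\noindent{\rm (2)} The support of $\mu^*$ is an interval $[0,T^*]$, and $T^*=T$ if $\psi'(0)=0$.

\noindent{\rm (3)} Let $\nu^*$ be the image of $h'(D^*(q))dq$ under $\tau^*$, which is $h'(I_t^*)\mu^*(dt)$ if $\mu^*$ has no atoms. This measure is finite. There are a constant $\Lambda$ and a bounded function $z$ such that, for almost every $t$,
\begin{equation}\label{fred}
h(I_t^*)+\int_{(t,T]}G(u-t)\,\nu^*(du)+\int_0^tz_u\,du=\Lambda,\qquad z_t\in\partial\psi(Y_t^*).
\end{equation}

\noindent{\rm (4)} Let $\mu_n^*$ be the optimum of Theorem \ref{thdisc} for the dates $jT/n$, the kernel $G_n=G(\cdot+T/n)$ and $d_j=G_n(0)$. Then $\mu_n^*\to\mu^*$ weakly, and the optimal values converge to $v$.
\end{Theorem}
{\bf Proof.} Since $V\ge y$, with equality for sell programs, it suffices to treat $\chi=0$. Let $\Delta=T/n$ and $t_j=j\Delta$. We write $C_n$ and $J_n$ for the functionals (\ref{defJd}) of the model in (4).

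\medskip
\noindent$\bullet$ {\it Step 1. Discretization of a strategy.} Let $\mu\in\Ac$, and let $\mu_n$ be its image under $t\mapsto\Delta\lfloor t/\Delta\rfloor$. Set $\tau_n=\Delta\lfloor\tau/\Delta\rfloor$ and
\[
D_n(q)=\int_0^qG\big(\tau_n(q)-\tau_n(u)+\Delta\big)\eps(u)\,du.
\]
On the interval $\{\tau_n=t_j\}$, the function $D_n$ runs from $a_j$ to $b_j$ with derivative $d_j\eps$. Hence
\begin{equation}\label{Cn}
C_n(\mu_n)=\int_0^Vh(D_n(q))\,\eps(q)\,dq.
\end{equation}
The quantity $\tau_n(q)-\tau_n(u)+\Delta$ is at least $\tau(q)-\tau(u)$, and converges to it. So $|D_n|\le\bar D$, and $D_n\to D$ almost everywhere. By dominated convergence, $C_n(\mu_n)\to C(\mu)$. The inventories converge boundedly almost everywhere, and thus $J_n(\mu_n)\to J(\mu)$.

\medskip
\noindent$\bullet$ {\it Step 2. Existence.} Along a subsequence, $\mu_n^*$ converges weakly to a sell program $\mu^*$. The quantile functions $\tau_n^*$ and the inventories then converge almost everywhere. Fatou's lemma gives $\liminf D_n^*\ge D^*$ almost everywhere. Since $h$ is unbounded, a second application in (\ref{Cn}) gives $\liminf C_n(\mu_n^*)\ge C(\mu^*)$. For every $\mu\in\Ac$, we deduce
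\[
J(\mu^*)\le\liminf J_n(\mu_n^*)\le\limsup J_n(\mu_n^*)\le\lim J_n(\mu_n)=J(\mu).
\]
So $\mu^*$ is admissible and optimal. Taking $\mu=\mu^*$ shows that $J_n(\mu_n^*)\to v$, and therefore $C_n(\mu_n^*)\to C(\mu^*)$. Now $(h(D^*)-h(D_n^*))^+\to0$ in $L^1(0,y)$ by dominated convergence. Together with the convergence of the integrals, this gives
\begin{equation}\label{L1}
h(D_n^*)\longrightarrow h(D^*)\quad\mbox{in }L^1(0,y).
\end{equation}

\noindent$\bullet$ {\it Step 3. The Fredholm equation.} There is a constant $K$ such that
\begin{equation}\label{hprime}
h'(x)\le h'(x_1)+K(1+h(x)),\qquad0<x_1\le x.
\end{equation}
For $x\ge1$, this follows by integrating $(xh')'=(1-r)h'\le(1-r(1))h'$. For $x\le1$ there are two cases. If $r\ge0$ everywhere, then $h'$ is nonincreasing. Otherwise $r<0$ near $0$, and $h'$ is bounded on $(0,1]$.

We apply (\ref{hprime}) with $x=D_n^*(q)$ and $x_1=qG(2T)$. The function $q\mapsto h'(qG(2T))$ is integrable on $(0,y)$. By (\ref{L1}), the sequence $h'(D_n^*)$ is therefore uniformly integrable and converges in measure to $h'(D^*)$. So it converges in $L^1$. The image of $h'(D_n^*(q))dq$ under $\tau_n^*$ is $\nu_n=\sum_iw_i\delta_{t_i}$. Thus $\nu^*$ is finite and $\nu_n\to\nu^*$ weakly.

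For $t_j<t<t_{j+1}$, the volume impact and the marginal cost of $\mu_n^*$ at date $t_j$ are
\begin{align}
I_t^{*n}&=\int_{[0,t]}G\big(\Delta\lfloor(t-s)/\Delta\rfloor+\Delta\big)\,\mu_n^*(ds),\label{In}\\
m_t^n&=h(I_t^{*n})+\int_{(t,T]}G\big(\Delta\lceil(u-t)/\Delta\rceil+\Delta\big)\,\nu_n(du).\nonumber
\end{align}
Both step kernels converge to $G$ in $L^1(0,T)$. By fact (A1) of the Appendix, $I^{*n}\to I^*$ in $L^1$, and $m^n$ converges in measure to
\[
m_t^*=h(I_t^*)+\int_{(t,T]}G(u-t)\,\nu^*(du).
\]
By (\ref{slopes}), the piecewise linear interpolations of the discrete marginal costs are convex and $\psi'(y)$-Lipschitz. They differ from $m^n$ by at most $\psi'(y)\Delta$. Hence they converge uniformly to a convex Lipschitz function $\bar m$, equal to $m^*$ almost everywhere. By convexity, their derivatives converge almost everywhere. Since $\partial\psi$ has a closed graph, (\ref{slopes}) gives $z_t:=-\bar m'(t)\in\partial\psi(Y_t^*)$ for almost every $t$. This proves (\ref{fred}).

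\medskip
\noindent$\bullet$ {\it Step 4. The support.} Suppose that $\mu^*((s,s'))=0$ and $\mu^*([s',T])>0$ for some $0\le s<s'\le T$. Then $\nu^*([s',T])>0$, and Lemma \ref{lemrelax} shows that $m^*$ is continuous and strictly convex on $(s,s')$. But $Y^*$ is a positive constant there, so (\ref{fred}) makes $m^*$ affine. This contradiction shows that the support is an interval $[0,T^*]$. If $T^*<T$, then $m^*=h(I^*)$ is strictly decreasing on $(T^*,T)$, where $Y^*=0$. In that case (\ref{fred}) forces $\psi'(0)>0$.

\medskip
\noindent$\bullet$ {\it Step 5. A lower bound on the weights $\kappa_j$.} Let $g_k=G((k+1)\Delta)$, and define $(\ell_k)$ by
\[
\sum_{k=0}^N\ell_k\,g_{N-k}=1,\qquad N\ge0.
\]
Then $\kappa_j=\ell_{n-j}$. Apply Lemma \ref{lemkal} to the dates $0,\Delta,\dots,2n\Delta$. Since $\pi_{ij}$ depends only on $i-j$, part (iii) shows that $\ell_0\ge\dots\ge\ell_{2n}>0$. Log-convexity gives $g_{2n-k}\le g_{n-k}\,g_{2n}/g_n$ for $k\le n$. Therefore
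\[
1=\sum_{k=0}^n\ell_kg_{2n-k}+\sum_{k=n+1}^{2n}\ell_kg_{2n-k}\ \le\ \frac{g_{2n}}{g_n}+\frac{\ell_n}{\Delta}\int_0^TG.
\]
It follows that $\kappa_j\ge\ell_n\ge\Delta\,(1-g_{2n}/g_n)/\int_0^TG$ for all $j$.

\medskip
\noindent$\bullet$ {\it Step 6. Uniqueness.} Let $\mu\in\Ac$, and define $I^n$ from $\mu_n$ as in (\ref{In}). Since $x_0\le yG_n(T)$, inequality (\ref{stabd}) and Step 5 give
\[
J_n(\mu_n)-J_n(\mu_n^*)\ \ge\ \frac{1-g_{2n}/g_n}{\int_0^TG}\int_0^T\omega(I_t^n,I_t^{*n})\,dt.
\]
By (A1), along a further subsequence, $I^n\to I$ and $I^{*n}\to I^*$ almost everywhere. Step 4 shows that $I_t^*>0$ for $t>0$. Fatou's lemma now gives (\ref{stab}).

If $\mu$ is optimal, it follows that $I=I^*$ almost everywhere. Integrating in time, we get $\int_0^tG(t-s)(Y_s-Y_s^*)ds=0$ for $t\le T$. By (A2), $Y=Y^*$ almost everywhere. Inventories are right-continuous and both measures have mass $y$, so $\mu=\mu^*$. Finally, Step 2 applies to every weakly convergent subsequence of $(\mu_n^*)$, so uniqueness gives (4). \ep

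\begin{Remark}{\rm
The theorem applies to $h(x)=x^\beta$ and $G(t)=t^{-\gamma}$ for all $\beta>0$ and $0<\gamma<1$. With $\psi=0$ or a quadratic penalty, the optimal inventory is then continuous and strictly decreasing on $[0,T]$. In continuous time we have proved that (\ref{fred}) is necessary, and we do not claim that it is sufficient. The optimum is characterized instead by (4), or as the unique solution of the convex program of Proposition \ref{propdisp}.
}\end{Remark}

We give two consequences. The first concerns the number of orders. As in \cite{KP}, finitely many orders suffice to approach the value. Here, however, their number must tend to infinity.

\begin{Corollary}
In the setting of Theorem \ref{thcont}, suppose that $G(0)<\infty$ and $\psi'(0)=0$. Let $v_N$ be the infimum of $J$ over strategies with at most $N$ orders, at freely chosen dates. Then $v_N\to v$, and $v_N>v$ for every $N$.
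\end{Corollary}
{\bf Proof.} For bounded $G$, the functional $J$ is weakly continuous on sell programs, by bounded convergence in (\ref{defC}). Finitely supported programs are dense, so $v_N\to v$. By Theorem \ref{thdisc}, applied after adding the dates $0$ and $T$, $v_N$ is at least the minimum of $J$ over sell programs with at most $N+2$ orders. This set is weakly compact and does not contain $\mu^*$. \ep

The second concerns expected utility. The reduction to deterministic strategies is due to Schied, Sch\"oneborn and Tehranchi \cite{SST}.

\begin{Corollary}\label{corcara}
Assume {\bf (H1h)}, {\bf (H2h)} and {\bf (HG)}. Let $P_t=p+\bar b\,t+\sigma W_t$, where $W$ is a Brownian motion and $\bar b\le0$, and let $\alpha>0$. Consider the random strategies $\mu\in\Ac$ whose inventory is adapted, bounded and nonnegative, with proceeds $X_T=\int P_t\,\mu(dt)-\chi V-C(\mu)$. The unique maximizer of $\E[-e^{-\alpha X_T}]$ is the deterministic sell program $\mu^*$ associated with $\psi(Y)=-\bar b\,Y^++\frac12\alpha\sigma^2Y^2$.
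\end{Corollary}
{\bf Proof.} Integration by parts gives $\int P_t\,\mu(dt)=yp+\int_0^TY_t\,dP_t$. Hence
\[
e^{-\alpha X_T}=e^{-\alpha yp}\,e^{\alpha J(\mu)}Z,\qquad Z=\exp\Big(-\alpha\sigma\int_0^TY_t\,dW_t-\frac{\alpha^2\sigma^2}2\int_0^TY_t^2\,dt\Big).
\]
We have $Z>0$, and $\E[Z]=1$ because $Y$ is bounded. On each path, $J(\mu)\ge v$, with equality only if $\mu=\mu^*$. \ep

\section{Discrete trading without a fixed fee}

A log-convex kernel decays fastest immediately after a trade. We now consider a book that starts to refill at zero speed. In place of {\bf (H1h)}, {\bf (H2h)} and {\bf (HG)}, we assume:

\medskip
{\bf (Hd)}\quad $G$ is $C^1$ on $[0,T]$ with $G'(0)=0$ and $G'<0$ on $(0,T]$, and $h''<0$ on $(0,\infty)$.
\medskip

\noindent After rescaling the argument of $h$, we may suppose that $G(0)=1$. We take $\psi=\alpha\psi_0$, where $\alpha\ge0$ and $\psi_0$ is a fixed penalty whose restriction to $[0,y]$ is $C^2$.

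\begin{Theorem}\label{thfin}
Assume {\bf (Hd)}.

\noindent{\rm (1)} The minimum of $J$ over sell programs is attained. There are $\alpha_0>0$ and $\bar\theta>0$ such that, for $0\le\alpha\le\alpha_0$, every minimizer consists of finitely many block orders, separated by lags of at least $\bar\theta$.

\noindent{\rm (2)} If $\chi>4h(y)/G(T)$, these minimizers are exactly the optimal strategies among all those with $0\le Y\le y$, purchases included.
\end{Theorem}
The proof uses a second variation between two nearby points of the support, a device used for interaction energies in \cite{CFP}. Here it is the concavity of $h$ that makes nearby orders merge.

\medskip
\noindent{\bf Proof.} $\bullet$ {\it Step 1. Compactness.} The functional $J$ is weakly continuous on the compact set of sell programs, so minimizers exist. Suppose that the rest of (1) fails. Then there are $\alpha_n\to0$, corresponding minimizers $\mu_n$, and points $s_n<t_n$ in the support of $\mu_n$ with $t_n-s_n\to0$. We may assume that $\mu_n$ converges weakly to some $\mu$, which then minimizes $C$ over sell programs.

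For a sell program we have $D(q)\le q$, with equality almost everywhere only for a Dirac mass. So $\mu$ is not a Dirac mass. Its support contains $0$. Otherwise we could replace $\tau$ by $T-\lambda(T-\tau)$ with $\lambda$ slightly larger than $1$, and strictly decrease $C$. Choose $\theta_1,c_1>0$ such that $\mu_n((2\theta_1,T])\ge c_1$ for large $n$.

\medskip
\noindent$\bullet$ {\it Step 2. The first order is an isolated block.} Let $0<\theta\le\theta_1$, and let $\tau$ and $D$ be associated with $\mu_n$. Move all sales made in $(0,\theta]$ to time $0$, and call $\tilde D$ the new volume impact. This does not increase the penalty. Set
\[
S=\int_{\{\tau\le\theta\}}\tau(q)\,dq,\qquad e(\theta)=\max_{[0,\theta]}|G'|,\qquad c_2=\min_{[\theta_1,T]}|G'|>0.
\]
If $\tau(q)\le\theta$, then $\tilde D(q)=q$ and $D(q)\ge qG(\tau(q))$. By concavity of $h$,
\[
h(\tilde D(q))-h(D(q))\le h(q)\big(1-G(\tau(q))\big)\le h(y)\,e(\theta)\,\tau(q).
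\]
If $\tau(q)>\theta$, then $\tilde D(q)\le D(q)$. If $\tau(q)>2\theta_1$, then even $\tilde D(q)\le D(q)-c_2S$. So the change in cost is at most $[h(y)e(\theta)-c_1c_2h'(y)]S$.

Fix $\theta$ so small that the bracket is negative. Optimality gives $S=0$, that is, $\mu_n((0,\theta])=0$. It follows that $\liminf\mu_n(\{0\})\ge\mu([0,\theta))>0$. For large $n$ we thus have $\mu_n(\{0\})\ge c_3>0$ and $s_n\ge\theta$.

\medskip
\noindent$\bullet$ {\it Step 3. Second variation.} For a signed measure $\rho$, let
\[
I_u^\rho=\int_{[0,u]}G(u-s)\,\rho(ds),\qquad R_u^\rho=\int_{[0,u]}G'(u-s)\,\rho(ds).
\]
Then $dI^\rho=d\rho+R^\rho du$. For a sell program $\rho$, the chain rule for functions of bounded variation gives
\begin{equation}\label{chain}
C(\rho)=H(I_T^\rho)-\int_0^Th(I_u^\rho)R_u^\rho\,du.
\end{equation}
We omit the superscript when $\rho=\mu_n$. By Step 2, $c_3G(T)\le I_u\le y$ and $R_u\le c_3G'(u)$. Hence $h''(I_u)R_u\ge c_4>0$ on $[\theta,T]$, with $c_4$ independent of $n$.

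Let $\rho$ have total mass zero and a bounded density with respect to $\mu_n$. Then $\mu_n+\lambda\rho$ is a sell program for small $|\lambda|$. By (\ref{chain}), the second-order condition at $\lambda=0$ is
\begin{equation}\label{second}
h'(I_T)(I_T^\rho)^2-\int_0^T\Big[h''(I_u)R_u(I_u^\rho)^2+2h'(I_u)I_u^\rho R_u^\rho-\alpha_n\psi_0''(Y_u)\rho((u,T])^2\Big]du\ \ge\ 0.
\end{equation}
Take for $\rho$ the difference of the normalized restrictions of $\mu_n$ to neighborhoods of $s_n$ and of $t_n$, and shrink these neighborhoods. By bounded convergence, (\ref{second}) holds for $\rho=\delta_{s_n}-\delta_{t_n}$.

For this $\rho$, the function $I^\rho$ vanishes before $s_n$, lies in $[G(T),1]$ on $[s_n,t_n)$, and is $O(t_n-s_n)$ on $[t_n,T]$. Since $G'(0)=0$, the function $G'$ extended by zero to negative arguments is uniformly continuous. Hence $\sup|R^\rho|\to0$ as $n\to\infty$. The penalty term is $O(\alpha_n(t_n-s_n))$. The left side of (\ref{second}) is therefore at most
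\[
-c_4\,G(T)^2\,(t_n-s_n)+o(t_n-s_n),
\]
which is negative for large $n$. This contradiction proves (1).

\medskip
\noindent$\bullet$ {\it Step 4. A wide spread excludes purchases.} Let $\mu$ be a strategy with $0\le Y\le y$ that buys $B>0$ shares in total, so that $V=y+2B$. Let $\tilde\mu$ consist of the first $y$ shares sold by $\mu$. Then $0\le\tilde Y\le Y$, so the penalty does not increase, and the spread term decreases by $2\chi B$.

The function $u\mapsto G(\tau(q)-\tau(u))$ is nondecreasing on $(0,q)$ with values in $[0,1]$, and $\int_0^u\eps\in[0,y]$ for all $u$. The second mean value theorem gives $|D|\le y$. So the $2B$ discarded shares contribute at least $-2Bh(y)$ to $C(\mu)$.

The $q$-th share of $\tilde\mu$ meets an impact $\tilde D(q)\ge qG(T)$. In $\mu$, the same share met an impact of at least $\tilde D(q)-B$. Its cost thus increases by at most $2h(y)$ if $q\le2B/G(T)$, and by at most $Bh'(qG(T)/2)$ otherwise. Integrating in $q$, we find
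\[
C(\tilde\mu)-C(\mu)\ \le\ 2Bh(y)+\frac{4Bh(y)}{G(T)}+\frac{2Bh(y)}{G(T)}\ \le\ \frac{8Bh(y)}{G(T)}\ <\ 2\chi B.
\]
Hence $J(\tilde\mu)<J(\mu)$, which proves (2). \ep

\begin{Remark}{\rm
Consider a risk-neutral seller facing square-root impact. The kernels $(1+t)^{-\gamma}$ and $(1+t^2)^{-\gamma/2}$ have the same initial value and the same power-law tail. With the first, the optimal sell program trades in every subinterval of $[0,T]$. With the second, it consists of finitely many orders. Thus liquidity effects can produce discrete trading without any fee, and in this example the outcome is decided by the resilience of the book at short lags.
}\end{Remark}

\section*{Appendix: two facts on convolutions}

\noindent{\bf (A1)} Let $K_n\to K$ in $L^1(0,T)$, all functions being extended by zero outside $(0,T)$. Let $\rho_n$ be signed measures on $[0,T]$, bounded in total variation and converging weakly to $\rho$. Then
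\[
\int K_n(t-s)\,\rho_n(ds)\longrightarrow\int K(t-s)\,\rho(ds)\quad\mbox{in }L^1((0,T),dt),
\]
and the same holds with $s-t$ in place of $t-s$. Indeed, the $L^1$ norm of such an integral is at most the $L^1$ norm of the kernel times the total variation of the measure. We may therefore replace $K_n$ and $K$ by a single continuous function with compact support in $(0,T)$. The convergence is then pointwise and bounded.

\medskip
\noindent{\bf (A2)} Titchmarsh's theorem \cite{Ti} states the following. If $f,g\in L^1(0,T)$ and $\int_0^tg(t-s)f(s)ds=0$ for almost every $t\in(0,T)$, then $f$ and $g$ vanish almost everywhere on intervals $(0,T_1)$ and $(0,T_2)$ with $T_1+T_2\ge T$. In particular, $f=0$ almost everywhere if $g>0$.

\end{document}
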